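\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainresult}{Main Result}
\newtheorem*{maincorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\M{\overline{M}}
\def\A{\mathcal{A}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\e{\epsilon}
\def\NE{\overline{\mathrm{NE}}}
\def\mon{\mathrm{mon}}
\def\nod{\mathrm{nod}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Log canonical models of $\M_{0,n}$]{Log canonical models of $\M_{0,n}$\\ with independent boundary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

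\begin{abstract}
We determine the log canonical model of $(\M_{0,n},\sum a_I\Delta_I)$ for every $n$, in every characteristic, and for all rational coefficients $a_I\in[2/7,1]$. It is obtained by normalizing the closure of the image of $M_{0,n}$ in the toric variety of an explicit polytope. The constant $2/7$ is optimal for this description. For arbitrary positive coefficients, we find all boundaries whose log canonical model is a given Hassett space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The log minimal model program for $\M_{0,n}$ goes back to Hassett \cite{Hassett}, who asked whether his spaces $\M_{0,\A}$ of weighted stable curves are log canonical models. Fix $n\geq4$ and an algebraically closed field $\Bbbk$ of any characteristic. A \emph{split} is an unordered partition $[n]=I\sqcup I^c$ with $|I|,|I^c|\geq2$; we name it by either side. Splits index the components $\Delta_I$ of the boundary $\Delta\subset\M_{0,n}$. Write $K=K_{\M_{0,n}}$, and for $B=\sum a_I\Delta_I$ with $a_I\in\Q\cap[0,1]$ put
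\[
R(B)=\bigoplus_{m\geq0}H^0\bigl(\M_{0,n},\lfloor m(K+B)\rfloor\bigr),\qquad \M_{0,n}(B)=\Proj R(B).
\]
The boundaries $B$ fill a cube of dimension $2^{n-1}-n-1$. Simpson \cite{Simpson} described the models along its diagonal assuming the symmetric F-conjecture, and Fedorchuk and Smyth \cite{FS} removed the assumption. Other proofs are in \cite{AS,KiemMoon}.

\begin{theorem}[Fedorchuk--Smyth]\label{T:FS}
For $1\leq k\leq\lfloor\frac{n-1}2\rfloor$ and rational $\alpha\in(\frac2{k+2},\frac2{k+1}]$, the model $\M_{0,n}(\alpha\Delta)$ is the Hassett space with all weights $1/k$. For the remaining $\alpha>\frac2{n-1}$ it is the symmetric GIT quotient of $(\P^1)^n$.
\end{theorem}

Fedorchuk \cite{Fed1} and Moon \cite{Moon} later realized every Hassett space as a log canonical model, for divisors specially chosen in terms of the weights. Hulek and Maeda \cite{HM} studied asymmetric boundaries for $n=5$. In characteristic zero, $K+B$ is nef when it has non-negative degree on the F-curves, that is, on the one-dimensional strata \cite{KM,FG}. Also in characteristic zero, $R(B)$ is finitely generated for klt boundaries \cite{BCHM}, although this does not identify the model. The F-conjecture itself is false, by work of Alexeev \cite{Alexeev}.

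In this paper we let all the coefficients vary independently, and we follow the program past the point where the models cease to be images of $\M_{0,n}$. A \emph{weighting} $x$ assigns a real number $x_{ij}=x_{ji}$, of either sign, to each pair $i\neq j$ in $[n]$. For disjoint sets $I,J$ put
\[
x(I,J)=\sum_{i\in I,\,j\in J}x_{ij},\qquad c_x(I)=\tfrac12\,x(I,I^c).
\]
Call $x$ \emph{normalized} if $c_x(\{i\})=1$ for all $i$, and define the polytope
\[
P_B=\{x\text{ normalized}:\ c_x(I)\geq2-a_I\text{ for every split }I\}.
\]
In coordinates with $(z_1,z_2,z_n)=(0,1,\infty)$, a point $x\in P_B$ with $mx$ integral gives a \emph{monomial form}
\begin{equation}\label{E:monomial}
\omega_x^m=\prod_{i<j<n}(z_i-z_j)^{-mx_{ij}}\,(dz_3\wedge\dots\wedge dz_{n-1})^{m}\in R(B)_m .
\end{equation}
These forms generate a subalgebra $R^{\mon}(B)\subset R(B)$. They also define a morphism from $M_{0,n}$ to the projective toric variety $X(P_B)$.

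\begin{mainresult}
Suppose that $a_I\geq2/7$ for all $I$. Then $R(B)$ is a finite module over $R^{\mon}(B)$. In particular $R(B)$ is finitely generated, and $\M_{0,n}(B)$ is the normalization, in $\Bbbk(M_{0,n})$, of the closure of the image of $M_{0,n}$ in $X(P_B)$.

For every $n\geq6$, the first assertion fails if $2/7$ is replaced by a smaller number. For suitable $n$ it then fails even for $S_n$-invariant $B$.
\end{mainresult}

For $n\geq9$ the constant weighting $x_{ij}=\frac2{n-1}$ is an interior point of $P_B$. Then $M_{0,n}$ embeds in $X(P_B)$, and the model is the usual normalization of its closure. The model depends only on the normal fan of $P_B$, so the program over the whole range $2/7\leq a_I\leq1$ becomes a problem in linear programming. The maps $\M_{0,n}\dashrightarrow\M_{0,n}(B)$ in this range need not be morphisms (Remark \ref{R:flips}).

\begin{maincorollary}
Suppose that $a_I\geq2/7$ for all $I$.
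\begin{enumerate}
\item A point $p\in\M_{0,n}$ lies outside the stable base locus of $K+B$ if and only if some $x\in P_B$ has $c_x(I)=2-a_I$ for all $\Delta_I\ni p$.
\item The volume of $K+B$ does not depend on the characteristic.
\item If $K+B$ has non-negative degree on all F-curves, it is semiample.
\end{enumerate}
\end{maincorollary}

Our second theorem allows arbitrarily small coefficients. Let $\A=(w_1,\dots,w_n)$ be rational weights with $0<w_i\leq1$ and $\sum w_i>2$. Call a set $I$ \emph{light} if $\sum_{i\in I}w_i\leq1$, and \emph{heavy} otherwise. On nonempty proper subsets of $[n]$ define
\begin{equation}\label{E:f}
f(I)=f(I^c)=\begin{cases}
|I|-\sum_{\{i,j\}\subset I}a_{\{i,j\}}&\text{if $I$ is light},\\
2-a_I&\text{if $I$ and $I^c$ are heavy}.
\end{cases}
\end{equation}

\begin{theorem}\label{T:Hassett}
Let $0<a_I\leq1$ for all $I$. The reduction morphism $\M_{0,n}\to\M_{0,\A}$ is the log canonical model of $(\M_{0,n},B)$ if and only if
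\begin{enumerate}
\item[(i)] $f(I)\geq2-a_I$ for every light $I$ with $|I|\geq3$, and
\item[(ii)] $\sum_{j=1}^4f(A_j)>\sum_{j=2}^4f(A_1\cup A_j)$ for every partition of $[n]$ into nonempty parts $A_1,\dots,A_4$, no three of which have light union.
\end{enumerate}
\end{theorem}

This gives the entire chamber of each Hassett space. For $B=\alpha\Delta$, conditions (i) and (ii) are the inequalities checked by Simpson \cite{Simpson}, so the first assertion of Theorem \ref{T:FS} is a special case. We do not describe the models that lie outside both these chambers and the range of the Main Result, and we do not claim a modular interpretation for the new models.

The idea behind the Main Result is easiest to see when all $a_I>1/2$. One has to show that the closure of $M_{0,n}$ in $X(P_B)$ has no boundary divisors other than the $\Delta_I$. A further divisor produces a trivalent tree $T$ and a point $x\in P_B$. It also produces a linear relation, with non-negative coefficients on each side, between the splits of $T$ and certain other splits $I$ with $c_x(I)=2-a_I$. No such relation can hold if some normalized $x'$ has $c_{x'}=1$ on the splits of $T$ and $c_{x'}(I)>2-a_I$ on those other splits.

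To find $x'$, draw $T$ in the plane at random, and let $x'_{ij}$ be the probability that the leaves $i,j$ are consecutive. Then $c_{x'}(I)$ is the expected number of arcs formed by $I$. This is $1$ for a split of $T$ and at least $3/2$ for any other split. These are Pauplin's weights from phylogenetics \cite{Pauplin}, as interpreted by Semple and Steel \cite{SS}. Our Key Lemma raises $3/2$ to the optimal value $12/7$, using signed weights adapted to the splits in the relation.

Several other ingredients have earlier sources. The description of effective boundary divisors by weightings is Fedorchuk's \cite{Fed2}, and the resulting polytopes were studied by Cavey and Genlik \cite{CG}. The realization of $\M_{0,n}$ itself as a closure in a toric variety is in \cite{Tevelev,GM}, and our use of valuations is in the spirit of \cite{HKT}. The form that proves optimality comes from the Keel--Vermeire divisor; see \cite{CT,ABCPT}. The proof of Theorem \ref{T:Hassett} adapts the ruled surface argument of Keel and McKernan \cite{KM} and the induction of Farkas and Gibney \cite{FG}. The new difficulty there is that boundary divisors of $\M_{0,\A}$ need not have anti-nef normal bundle.

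Section \ref{S:prelim} collects facts on monomial forms and valuations. Section \ref{S:trees} proves the Key Lemma, and Section \ref{S:models} deduces the Main Result and its Corollary. Section \ref{S:Hassett}, which is independent of Sections \ref{S:prelim}--\ref{S:models}, proves Theorem \ref{T:Hassett}.

\section{Preliminaries on monomial forms}\label{S:prelim}

We identify a tree with leaves $[n]$ with the set of splits cut out by its inner edges. The boundary divisors through a point of $\M_{0,n}$ form such a tree. Every tree is contained in a trivalent one, which has $n-3$ splits.

Let $M$ be the lattice of integral weightings $y$ with $c_y(\{i\})=0$ for all $i$, and put $\chi^y=\prod_{i<j<n}(z_i-z_j)^{-y_{ij}}$. These units generate the coordinate ring of $M_{0,n}$, so they embed $M_{0,n}$ as a closed subvariety of the torus $\Hom(M,\mathbb G_m)$. Let $\delta_I$ be the linear functional $y\mapsto c_y(I)$ on $M_\R$; it is zero when $|I|=1$. For pairwise disjoint sets $A,C,D$, comparing the coefficients of each $y_{ij}$ gives
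\begin{equation}\label{E:relation}
\delta_{A\cup C}+\delta_{A\cup D}+\delta_{C\cup D}=\delta_A+\delta_C+\delta_D+\delta_{A\cup C\cup D}.
\end{equation}

\begin{lemma}[Orders along the boundary]\label{L:orders}
If $x$ is normalized with $mx$ integral, and $y\in M$, then
\[
\ord_{\Delta_I}\omega_x^m=m(c_x(I)-2),\qquad \ord_{\Delta_I}\chi^y=c_y(I).
\]
\end{lemma}

\begin{proof}
The expression $\prod_{i<j}(z_i-z_j)^{-mx_{ij}}(dz_1\cdots dz_n)^m$ is $\mathrm{PGL}_2$-invariant. So, up to sign, $\omega_x^m$ does not depend on which three points we fix. Fix three points of which at most one is in $I$, with the point at $\infty$ not in $I$. Then $\Delta_I$ is generically the blow-up of the diagonal indexed by $I$, which has codimension $|I|-1$. The order is therefore $m(|I|-2-\sum_{\{i,j\}\subset I}x_{ij})=m(c_x(I)-2)$. The second formula follows by taking ratios.
\end{proof}

This justifies \eqref{E:monomial}. The set $P_B$ is bounded, because its points satisfy $x_{ij}\leq1$ and $\sum_jx_{ij}=2$. Hence $R^{\mon}(B)$, a quotient of the graded semigroup algebra of $P_B$, is finitely generated.

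Valuations will be valuations of $\Bbbk(M_{0,n})$ that are trivial on $\Bbbk$. We evaluate them on an $m$-canonical form after dividing by the $m$-th power of a fixed rational canonical form. If $v$ is divisorial, then $v(\omega_x):=v(\omega_x^m)/m$ extends to an affine function of the normalized weighting $x$.

\begin{lemma}[Integrality criterion]\label{L:integral}
Suppose that $P_B\neq\emptyset$. Let $W$ be a normal projective variety birational to $M_{0,n}$ such that $g\colon W\to X(P_B)$ is a morphism. For a rational $m$-canonical form $s$, consider the inequality
\begin{equation}\label{E:star}
v(s)\geq m\min_{x\in P_B}v(\omega_x).
\end{equation}
If \eqref{E:star} holds for all prime divisors of $W$, then $s$ is integral over $R^{\mon}(B)$. If $s$ is integral, then \eqref{E:star} holds for every divisorial valuation.
\end{lemma}

\begin{proof}
Replacing $s$ by a power, we may take $m$ sufficiently divisible. Then $g^*\mathcal O(m)$ is the invertible sheaf of rational $m$-canonical forms generated by the monomials of degree $m$. Since $W$ is normal, the hypothesis says that $s$ is a section of it. The section ring of $g^*\mathcal O(m)$ is finite over that of $\mathcal O(m)$, because $g_*\mathcal O_W$ is coherent. This proves the first claim. For the second, apply $v$ to a homogeneous equation of integral dependence.
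\end{proof}

For a valuation $v$, let $T_v$ be the tree of boundary divisors containing the center of $v$ on $\M_{0,n}$. If $q_e$ is a local equation of $\Delta_e$ there, then $v(q_e)>0$, and Lemma \ref{L:orders} gives
\begin{equation}\label{E:valuation}
v(\chi^y)=\sum_{e\in T_v}c_y(e)\,v(q_e)\qquad(y\in M).
\end{equation}
For a set $S$ of splits, let $\langle S\rangle$ be the real span of $\{\delta_I:I\in S\}$, and let $S^\perp\subset M$ be its annihilator. For a tree $T$ put
\[
V(T,S)=\Bigl\{t\in\R^T:\ \sum_{e\in T}t_e\delta_e\in\langle S\rangle\Bigr\}.
\]

\begin{lemma}\label{L:tree}
Let $v$ be a divisorial or trivial valuation. Suppose that $y_1,\dots,y_d\in S^\perp$, and that the $\chi^{y_j}$ have value zero and algebraically independent residues. Then there is a trivalent tree $T\supset T_v$ with $\dim V(T,S)\leq n-3-d$.
\end{lemma}

\begin{proof}
Choose a valuation of the residue field of $v$ that takes $\Q$-linearly independent values on the $d$ residues, and let $\tilde v$ be its composite with $v$. The center of $\tilde v$ is a specialization of the center of $v$, so $T_{\tilde v}\supset T_v$. Let $T\supset T_{\tilde v}$ be trivalent. By \eqref{E:valuation} for $\tilde v$, the $d$ vectors $(c_{y_j}(e))_{e\in T}$ are linearly independent. They annihilate $V(T,S)$.
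\end{proof}

\section{Positivity on trivalent trees}\label{S:trees}

This section is purely combinatorial and is devoted to the following statement.

\begin{lemma}[Key Lemma]\label{L:key}
Let $T$ be a trivalent tree and $S$ a set of splits disjoint from $T$. Assume:
\begin{itemize}
\item[(H)] whenever $\sum_{e\in T}t_e\delta_e$ lies in the convex cone spanned by $\{\delta_I:I\in S\}$, all $t_e$ are non-negative.
\end{itemize}
Then there is a normalized weighting $x$ with $c_x(e)=1$ for all $e\in T$ and $c_x(I)\geq12/7$ for all $I\in S$.
\end{lemma}

\subsection{Choice of a planar drawing}
A \emph{branch} is the set of leaves on one side of an edge of $T$, inner or not. A branch that is not a single leaf is the union of two smaller branches, its \emph{halves}. A \emph{pair} $(A,C)$ consists of disjoint branches with $A\cup C\neq[n]$. They hang at the ends $v_0$ and $v_r$ of a path of inner vertices $v_0,\dots,v_r$, with edges $e_j=v_{j-1}v_j$. We call $r\geq0$ the \emph{length} of the pair.

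For $r\geq1$, let $A^*$ be the other branch hanging off the path at $v_0$, and put $\hat A=A\cup A^*$. Define $C^*$ and $\hat C$ likewise. The pairs $(\hat A,C)$ and $(A,\hat C)$ have length $r-1$.

The pairs of length one along an inner edge $e$ give two splits, $A\cup C$ and $A\cup C^*$, which we call the \emph{neighbors} of $e$. Call a neighbor \emph{forced} if it belongs to $S$, or if it can be written as $A\cup C$, for a pair along $e$, so that $C$ has halves $C',C''$ with $A\cup C',A\cup C''\in S$.

At most one neighbor of $e$ is forced. Indeed, \eqref{E:relation} gives
\begin{align*}
\delta_{A\cup C}+\delta_{A\cup C^*}&=\delta_A+\delta_{A^*}+\delta_C+\delta_{C^*}-\delta_e,\\
\delta_{A\cup C'}+\delta_{A\cup C''}&=\delta_{A\cup C}+\delta_A+\delta_{C'}+\delta_{C''}-\delta_C,
\end{align*}
and the branches $A,A^*,C,C^*,C',C''$ come from edges other than $e$. If both neighbors were forced, a sum of functionals $\delta_I$ with $I\in S$ would be a combination of splits of $T$ with coefficient $-1$ at $e$. This contradicts (H).

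A drawing of $T$ in the plane attaches a \emph{word} in $\{+,-\}^r$ to each pair of length $r$. Its $j$-th sign is $+$ if the route from $A$ to $C$ turns the same way, left or right, at $v_{j-1}$ and at $v_j$. Exchanging $A$ with $C$ reverses the word. Replacing $A$ by $A^*$ changes only the first sign, and replacing $A$ by $\hat A$ deletes that sign.

In particular, the two neighbors of an inner edge $e$ have well-defined, opposite signs. Reflecting one side of $e$ exchanges these signs and affects no other edge. We can therefore fix a drawing in which \emph{every forced neighbor has sign $-$}.

For adjacent inner edges $e,e'$, put $\e(e,e')=1$ if the pair $(A,C)$ along $e,e'$ with word ${+}{+}$ has $A\cup C\in S$. Otherwise put $\e(e,e')=0$.

\subsection{Construction of the weighting}
We define a number $u(A,C)=u(C,A)$ for every pair. In length zero, $u(A,C)=7$. In lengths one, two and three, $u$ is given by the following tables, where $\e=\e(e_1,e_2)$ and $\e'=\e(e_2,e_3)$.
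\[
\begin{array}{c|cc|cccc}
\text{word}&+&-&{+}{+}&{+}{-}&{-}{+}&{-}{-}\\\hline
u&5&2&3-\e&2+\e&2+\e&-\e
\end{array}
\]
\[
\begin{array}{c|cccccccc}
\text{word}&{+}{+}{+}&{+}{+}{-}&{-}{+}{+}&{-}{+}{-}&{+}{-}{+}&{+}{-}{-}&{-}{-}{+}&{-}{-}{-}\\\hline
u&1&2-\e&2-\e'&\e+\e'&2&\e&\e'&-\e-\e'
\end{array}
\]
In length at least four, define recursively
\begin{equation}\label{E:recursion}
u(A,C)=\tfrac12u(\hat A,C)+\tfrac12u(A,\hat C)-\tfrac14u(\hat A,\hat C).
\end{equation}

Every pair of positive length satisfies $u(\hat A,C)=u(A,C)+u(A^*,C)$. This is read off from the tables up to length three, and follows from \eqref{E:recursion} by induction afterwards. Hence the weighting $u_{ij}=u(\{i\},\{j\})$ has $\sum_{i\in A,j\in C}u_{ij}=u(A,C)$, in agreement with our general notation.

Write $c=c_u$. If the complement of a branch $A$ is not a single leaf, each of its halves forms a pair of length zero with $A$. It follows that $c(A)=7$ for every branch. We will show that $c(I)\geq12$ for $I\in S$, so that $x=u/7$ proves the Key Lemma. For every pair we have
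\begin{equation}\label{E:two}
c(A\cup C)=14-u(A,C).
\end{equation}

\begin{lemma}\label{L:estimates}\hfill
\begin{enumerate}
\item[(a)] Every pair of length at least three has $u(A,C)\leq2$.
\item[(b)] Let $\hat A$ be one side of an inner edge, with halves $A,A^*$, and let $J$ be any set disjoint from $\hat A$. Then
\[
c(J\cup A)\geq\tfrac12c(J)+\tfrac12c(J\cup\hat A)+1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $J$ disjoint from $\hat A$ put $\nu(J)=u(A,J)-u(A^*,J)$. This is an additive function of $J$, with total mass $7-7=0$. By \eqref{E:recursion},
\begin{equation}\label{E:halving}
\nu(C)=\tfrac12\nu(\hat C)\quad\text{if $(A,C)$ has length at least four.}
\end{equation}
Let $D$ be one of the two branches for which $(A,D)$ has length one. We claim that $\sum_{j\in D}|\nu(\{j\})|\leq5$. If $D$ is a leaf, the sum is $3$. Otherwise $D$ has halves $D_+,D_-$, labeled by the second sign of the word, and
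\[
|\nu(D_+)|=1\leq3-2\e,\qquad |\nu(D_-)|=2+2\e.
\]
If $D_+$ has halves, the values of $|\nu|$ on them are $1-\e'$ and $|2-2\e-\e'|$, with sum at most $3-2\e$. If $D_-$ has halves, the values are $2-\e'$ and $2\e+\e'$, with sum $2+2\e$. (The number $\e'$ may differ in the two cases.) By \eqref{E:halving}, further subdivision does not change the sum of the absolute values. This proves the claim.

Thus $\nu$ has total variation at most $10$ and total mass zero, so $\nu(J)\leq5$ for all $J$. Part (b) follows from the identity
\[
2c(J\cup A)-c(J)-c(J\cup\hat A)=7-\nu(J).
\]

Part (a) holds in length three by the table. We have just seen that $|\nu(C)|\leq3$ in length three, so $|\nu(C)|\leq3/2$ in greater length. There, by induction, $u(A,C)=\frac12\bigl(u(\hat A,C)+\nu(C)\bigr)\leq\frac74$.
\end{proof}

\subsection{Proof of the Key Lemma}
Given $I\subset[n]$, color the leaves according to whether they lie in $I$. Let $\Gamma(I)$ be the set of edges that have both colors on each side. An edge lying between two such edges is again of this kind, so $\Gamma(I)$ is a subtree. It is nonempty if $I$ is a split not in $T$, since $T$ is trivalent. Each branch hanging off $\Gamma(I)$ has a single color, and the two branches hanging at an end vertex of $\Gamma(I)$ have different colors.

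Suppose that $\Gamma(I)$ is a path, and that the branches at its interior vertices all have the same color. Then $I$ or $I^c$ equals $A\cup C$ for a pair along that path. This applies whenever $\Gamma(I)$ has one or two edges. In particular, $c(I)\geq11$ if $|\Gamma(I)|=2$, by \eqref{E:two}.

\begin{lemma}\label{L:long}
If $|\Gamma(I)|\geq3$, then $c(I)\geq12$.
\end{lemma}

\begin{proof}
We use induction on $|\Gamma(I)|$. Let $A\subset I$ and $A^*\subset I^c$ be the branches at an end vertex of $\Gamma(I)$, and put $J=I\setminus A$. Both $\Gamma(J)$ and $\Gamma(J\cup\hat A)$ are proper subsets of $\Gamma(I)$. Call the end vertex \emph{good} if both have at least two edges. In that case $c(J)$ and $c(J\cup\hat A)$ are at least $11$, and Lemma \ref{L:estimates}(b) gives $c(I)\geq12$.

If $\Gamma(I)$ has at least three end vertices, each of them is good. Indeed, the path between two of the others lies in both $\Gamma(J)$ and $\Gamma(J\cup\hat A)$.

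So let $\Gamma(I)$ be a path $v_0,\dots,v_r$ with $r\geq3$, and let $E_j$ be the branch hanging at $v_j$, for $0<j<r$. If all $E_j$ have the same color, apply \eqref{E:two} and Lemma \ref{L:estimates}(a). Otherwise some $E_j$ and $E_{j+1}$ have different colors. Recoloring the branches at $v_0$ then leaves the $r-j-1$ edges $e_{j+2},\dots,e_r$ in $\Gamma$. Recoloring those at $v_r$ leaves the $j$ edges $e_1,\dots,e_j$. If $r\geq4$, one of the two ends is good.

There remains the case $r=3$ with $E_1,E_2$ of different colors. Replacing $I$ by $I^c$ if necessary, we have $I=A\cup E_1\cup C$ for a pair $(A,C)$ along the path, and
\[
c(I)=21-\bigl(u(A,E_1)+u(E_1,C)+u(A,C)\bigr).
\]
If $(A,C)$ has word $(s_1,s_2,s_3)$, then $(A,E_1)$ has word $(-s_1)$ and $(E_1,C)$ has word $(-s_2,s_3)$. For the eight words, in the order of the second table, the sum in parentheses equals
\[
5+\e',\quad 4-\e-\e',\quad 9,\quad 5+\e,\quad 7-\e',\quad 4+\e+\e',\quad 8,\quad 7-\e.
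\]
Each of these is at most $9$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:key}]
Let $I\in S$. By Lemma \ref{L:long} and \eqref{E:two}, we may assume that $I=A\cup C$ for a pair of length one or two, and we must show that $u(A,C)\leq2$.

In length one, $I$ is forced, so its sign is $-$ and $u(A,C)=2$. In length two, the word ${-}{-}$ gives $u(A,C)\leq0$. The word ${+}{+}$ gives $\e=1$ and $u(A,C)=2$. By symmetry only the word ${+}{-}$ remains. If $\e=1$, then both $A\cup C$ and $A\cup C^*$ lie in $S$. This makes $A\cup\hat C$ a forced neighbor with sign $+$, contrary to the choice of drawing. So $\e=0$ and $u(A,C)=2$.
\end{proof}

\section{Log canonical models of $\M_{0,n}$}\label{S:models}

The integral closure of a finitely generated $\Bbbk$-domain in a finitely generated extension field is a finite module. So the finiteness in the Main Result follows once we show that $R(B)$ is integral over $R^{\mon}(B)$. We first prove this when all the relevant inequalities can be made strict, and then perturb.

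\subsection{The nondegenerate case}

\begin{proposition}\label{P:strict}
Suppose that all $a_I>2/7$, and that some normalized weighting satisfies all the inequalities defining $P_B$ strictly. Then $R(B)$ is integral over $R^{\mon}(B)$.
\end{proposition}

\begin{proof}
The polytope $P=P_B$ has full dimension, so $M_{0,n}$ is closed in the dense torus of $X(P)$. Let $Y$ be the normalization of its closure, and let $s\in R(B)_m$. By Lemma \ref{L:integral}, it suffices to prove \eqref{E:star} for $v=\ord_E$, where $E$ is a prime divisor of $Y$. This is clear if $E$ meets $M_{0,n}$, so assume that it does not.

By \eqref{E:valuation}, the functional $\ell(y)=v(\chi^y)$ has the form
\begin{equation}\label{E:ell1}
\ell=\sum_{e\in T_v}\ell_e\delta_e,\qquad \ell_e>0.
\end{equation}
Let $Q$ be the face of $P$ on which $v(\omega_x)$ is minimal. The generic point of $E$ maps into the torus orbit corresponding to $Q$. Thus $Q\neq P$ and $\ell\neq0$. Let $S$ be the set of splits with $c_x(I)=2-a_I$ for all $x\in Q$. The $\delta_I$ with $I\in S$ span the inner normal cone of $Q$, so
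\begin{equation}\label{E:ell2}
\ell=\sum_{I\in S}\lambda_I\delta_I,\qquad\lambda_I\geq0.
\end{equation}
This cone does not contain $-\ell$, because $P$ has full dimension.

The orbit corresponding to $Q$ has character lattice $S^\perp$. Since $Y\to X(P)$ is finite, there are $y_1,\dots,y_{n-4}\in S^\perp$ such that the $\chi^{y_j}$ restrict to algebraically independent functions on $E$. Lemma \ref{L:tree} gives a trivalent tree $T\supset T_v$ with $\dim V(T,S)\leq1$. By \eqref{E:ell1} and \eqref{E:ell2}, the space $V(T,S)$ is spanned by the vector $(\ell_e)$, extended by zero.

We claim that $S\cap T\neq\emptyset$. Suppose not. Condition (H) holds, because the normal cone does not contain $-\ell$. Let $x'$ be the weighting given by the Key Lemma, and let $x\in Q$. Then $x'-x\in M_\R$, and the two expressions for $\ell$ give
\begin{align*}
\ell(x'-x)&=\sum_{e\in T_v}\ell_e\bigl(1-c_x(e)\bigr)\leq0,\\
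\ell(x'-x)&\geq\sum_{I\in S}\lambda_I\bigl(\tfrac{12}7-2+a_I\bigr)>0.
\end{align*}
This contradiction proves the claim.

Take $e\in S\cap T$. The corresponding basis vector lies in $V(T,S)$, so $T_v=\{e\}$. Since $c_{y_j}(e)=0$, the functions $\chi^{y_j}$ are units at the center of $v$ on $\M_{0,n}$. Their residues are algebraically independent, so the center has dimension $n-4$. Hence $v=\ord_{\Delta_e}$. For $x\in Q$, the form $\omega_x$ has order $-a_e$ along $\Delta_e$, while $s$ has order at least $-ma_e$. This gives \eqref{E:star}.
\end{proof}

\subsection{Perturbations of the boundary}

\begin{theorem}\label{T:main}
If all $a_I\geq2/7$, then $R(B)$ is integral over $R^{\mon}(B)$.
\end{theorem}

\begin{proof}
Put $B_t=(1-t)B+t\Delta$ and $P_t=P_{B_t}$, for $0\leq t\leq1$. These compact polytopes increase with $t$, and $\bigcap_{t>0}P_t=P_0$. For $t>0$ the coefficients of $B_t$ exceed $2/7$. The constant weighting $x^0_{ij}=\frac2{n-1}$ has $c_{x^0}(I)=\frac{|I||I^c|}{n-1}>1$ for every split. In particular $P_1$ has full dimension, and $K+\Delta$ is big. Let $0\neq s\in R(B)_m$ with $m>0$.

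Suppose first that $P_0\neq\emptyset$. For $x\in P_0$ and rational $t>0$, the weighting $(1-t)x+tx^0$ shows that Proposition \ref{P:strict} applies to $B_t$. For divisible $N$, the form $s^{(1-t)N/m}\,\omega_{x^0}^{tN}$ lies in $R(B_t)_N$. By Lemma \ref{L:integral}, every divisorial valuation satisfies
\[
(1-t)\,v(s)/m+t\,v(\omega_{x^0})\geq\min_{x\in P_t}v(\omega_x).
\]
Letting $t\to0$ gives \eqref{E:star}, so $s$ is integral.

Now suppose that $P_0=\emptyset$. We must show that $s$ cannot exist. Let $t>0$ be minimal with $P_t\neq\emptyset$; it is rational. Since $s\neq0$, the divisor $K+B_t$ is big. By the previous case, the ratios of the monomials of $P_t$ therefore generate a field of transcendence degree $n-3$. These ratios are functions $\chi^y$ with $y\in S^\perp$, where $S$ is the set of splits whose inequality is an equality on all of $P_t$.

Lemma \ref{L:tree}, for the trivial valuation, gives a trivalent tree $T$ with $V(T,S)=0$. Thus $S\cap T=\emptyset$ and (H) holds. The weighting $x'$ of the Key Lemma strictly satisfies the inequalities of $P_t$ indexed by $S$. Moving a point of the relative interior of $P_t$ slightly towards $x'$ makes all the inequalities strict. This contradicts the minimality of $t$.
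\end{proof}

When $P_B\neq\emptyset$, take $g\colon W\to X(P_B)$ as in Lemma \ref{L:integral}. The theorem and that lemma give
\begin{equation}\label{E:sections}
R(B)_m=H^0(W,g^*\mathcal O(m))\qquad\text{for $m$ sufficiently divisible.}
\end{equation}
So $\M_{0,n}(B)$ is the middle term of the Stein factorization of $g$. This is the normalization described in the Main Result.

\begin{proof}[Proof of the Corollary]
(1) By integrality, the stable base locus is the common zero locus of the monomials. Apply Lemma \ref{L:orders}.

(2) We may assume that $P_B\neq\emptyset$. Over $\Z$, the monomials of a fixed divisible degree $m$ generate an ideal that is monomial in the local equations of the relative normal crossing divisor $\Delta$. A sequence of blow-ups of strata makes it principal. So we may choose $W$ smooth and projective over $\Z$. By \eqref{E:sections}, the volume is the top self-intersection of $\frac1mg^*\mathcal O(m)$ on a fiber, and this is the same on all fibers.

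(3) The divisor $K+\Delta$ has degree one on every F-curve. By Theorem \ref{T:Hassett} with all weights $1$, the divisor $K+B_t$ is ample for rational $t>0$. Thus the condition in (1) holds for $B_t$ at every point. By compactness it holds for $B$.
\end{proof}

\begin{remark}\label{R:flips}
Partition $[n]$ into $A_1,\dots,A_4$, each with at least two elements. Let $B$ have coefficient $a\in[2/7,2/3)$ on the three splits $A_1\cup A_j$, and $1$ elsewhere. Then $K+B$ has degree $3a-2<0$ on the corresponding F-curve. If the map to $\M_{0,n}(B)$ were a morphism, the stable base locus would contain a boundary divisor negative on this curve, hence some $\Delta_{A_j}$, say $\Delta_{A_1}$.

Divide each of $A_2,A_3,A_4$ into two nonempty pieces, and take a cycle through $[n]$ that visits $A_1,A_2',A_3',A_4',A_2'',A_3'',A_4''$ in this order. Its indicator weighting $x$ lies in $P_B$ and has $c_x(A_1)=1$. So $\Delta_{A_1}$ is not in the stable base locus, and the map is not a morphism.
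\end{remark}

\subsection{Optimality of the constant}

The next proposition completes the proof of the Main Result.

\begin{proposition}\label{P:sharp}
Let $\theta<2/7$ and $n\geq6$. There is a boundary $B$ with all $a_I\geq\theta$ such that $R(B)$ is not integral over $R^{\mon}(B)$. For suitable $n$, it can be chosen $S_n$-invariant.
\end{proposition}

\begin{proof}
We may assume that $\theta$ is rational and at least $9/35$. Regard $[6]$ as the vertex set of an octahedron with opposite pairs $\{i,i+3\}$. Call seven splits \emph{special}: the three opposite pairs, and the four splits into two opposite faces.

Let $h$ be the determinant of the coefficients of the three binary quadrics with roots $z_i,z_{i+3}$. It is a nonzero invariant of degree one in each point, and it vanishes when the three points of a face coincide. Consider the canonical form
\[
\eta_6=\frac{h^2}{\prod_{ij\text{ an edge}}(z_i-z_j)}\cdot\frac{dz_1\cdots dz_6}{\mathrm{vol}(\mathrm{PGL}_2)}
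\]
on $M_{0,6}$, and compute its orders as in Lemma \ref{L:orders}. The order along $\Delta_I$ is at least $-1$ if $I$ is an edge, and at least $0$ if $I$ is an opposite pair. It is at least $2-3+1=0$ if $I$ is a face, and at least $-2+1=-1$ for any other triple. So $\eta_6$ is a section of $K+\Delta$ that vanishes on the seven special divisors.

Now partition $[n]$ into nonempty blocks $A_1,\dots,A_6$, and call the seven corresponding splits of $[n]$ special. Let $Z$ be the intersection of the divisors $\Delta_{A_i}$ with $|A_i|\geq2$; it is the whole space if $n=6$. Keeping one point of each block gives a forgetful map $\pi\colon\M_{0,n}\to\M_{0,6}$ with $\pi(Z)=\M_{0,6}$.

When a single point $j$ is forgotten, $K+\Delta$ is the pull-back of $K+\Delta$ plus $\psi_j$, and $\psi_j$ is globally generated \cite{Kapranov}. Hence $(K+\Delta)-\pi^*(K+\Delta)$ is globally generated. Multiplying $\pi^*\eta_6$ by a general section of it, we obtain a section $\eta$ of $K+\Delta$ on $\M_{0,n}$. It vanishes on the special divisors, but not identically on $Z$.

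Any two vertices of the octahedron are separated by exactly four special splits. Therefore every weighting satisfies
\[
\sum_{I\text{ special}}c_x(I)=2\sum_{i=1}^6c_x(A_i).
\]
Suppose that $B$ has coefficient $\theta$ on the special splits and $1$ on the $\Delta_{A_i}$. Since $7(2-\theta)>12$, each $x\in P_B$ has $c_x(A_i)>1$ for some $i$. So all monomials of positive degree vanish on $Z$, as does every section of positive degree that is integral over them. If all the other coefficients equal $1$, then $\eta\in R(B)$ is not integral. This proves the first claim.

For the second, let $|A_i|=N+2^i$ with $N$ large, so that unions of blocks are determined by their sizes. Put $a_I=\theta$ if $|I|$ is the size of a side of a special split, and $a_I=1$ otherwise. We need a section that does not vanish on $Z$.

Choose a random cycle through $[6]$ as follows. With probability $5/7$ take a uniform Hamiltonian cycle of the complete graph, and with probability $2/7$ take one of the octahedron. Each opposite pair is then used with probability $2/7$, and each edge with probability $3/7$. Replace each vertex $i$ by a uniformly random ordering of $A_i$. Let $x_{jk}$ be the probability that $j,k$ are consecutive in the resulting cycle through $[n]$.

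Since $c_x(I)$ is the expected number of arcs of $I$, we have $c_x(I)\geq1$ and $c_x(A_i)=1$. On the special splits $c_x=12/7$. Any other split $I$ with $a_I=\theta$ divides some block $A_i$, and both of its sides are larger than $A_i$. It is an arc only if $I\cap A_i$ is an initial or final segment of $A_i$. Hence $c_x(I)\geq2-2/N$.

For divisible $m$, consider the $10m$-canonical form $\omega_x^{9m}\eta^m$. Its pole order divided by $10m$ is at most $1$ along every boundary divisor. It is at most $9/35$ along the special divisors, and at most $\frac2N+\frac1{10}\leq\frac9{35}$ along the others with $a_I=\theta$. So the form lies in $R(B)$, and it does not vanish identically on $Z$.
\end{proof}

\section{Ample divisors on $\M_{0,\A}$}\label{S:Hassett}

Let $X=\M_{0,\A}$, a smooth projective variety, and let $\rho\colon\M_{0,n}\to X$ be the reduction morphism \cite{Hassett}. The $\rho$-exceptional divisors are the $\Delta_I$ with $I$ light and $|I|\geq3$. The F-curve of a partition into four parts is contracted exactly when three of the parts have light union. An extremal ray of $\NE(X)$ is an \emph{F-ray} if it is spanned by the image of an F-curve.

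\subsection{Divisor classes}
The boundary of $X$ consists of the \emph{nodal} divisors $D_I$, with $I$ and $I^c$ heavy, and the \emph{collision} divisors $E_{ij}$, with $\{i,j\}$ light. Together they span $\Pic(X)_\Q$. Put $E_{ij}=0$ if $\{i,j\}$ is heavy, and let $D_{\nod}=\sum D_I$. Write $\psi_i$ for the cotangent classes on either space. Contracting a two-pointed tail gives $\rho_*\psi_i=\psi_i+\sum_jE_{ij}$. Pushing forward the standard relations on $\M_{0,n}$, we obtain
\begin{gather}
K_X=\sum_i\psi_i-2D_{\nod},\label{E:K}\\
\psi_i+\psi_j+2E_{ij}=\sum_{i\in I,\ j\notin I}D_I.\label{E:psi}
\end{gather}
If $w_j=1$, then $\psi_j$ is nef, since it pulls back to $\psi_j$. In this case \eqref{E:psi} also shows that $\psi_j$ and the nodal divisors span $\Pic(X)_\Q$.

A collision divisor is a Hassett space in which $i,j$ are merged into a marking $*$ of weight $w_i+w_j$. A nodal divisor is a product of two Hassett spaces, in each of which one side of the split is merged into a marking $*$ of weight $1$. We call these smaller spaces the \emph{factors} of the boundary divisor $D$. On a factor $X'$, the class $D$ restricts to $-\psi_*$, and the other classes $\psi_i$ of $X'$ are restricted from $X$.

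If an extremal ray $R$ of $\NE(X)$ lies in the image of $\NE(D)$, it is the image of an extremal ray $R'$ of a factor. If $R'$ is an F-ray, so is $R$.

\subsection{Extremal rays of negative canonical degree}
For Hassett spaces without nodal divisors, Ricci \cite{Ricci} proved that every extremal ray is an F-ray. For arbitrary weights we have the following.

\begin{proposition}\label{P:rays}
Every extremal ray $R$ of $\NE(X)$ with $K_X.R<0$ is an F-ray.
\end{proposition}

\begin{proof}
For $n\leq5$ the F-curves generate $\NE(\M_{0,n})$. So let $n\geq6$, use induction, and suppose that $R$ is not an F-ray. By Mori's cone theorem, which holds in every characteristic \cite[III.1]{Kollar}, $R$ contains rational curves.

If $R$ comes from a ray $R'$ of a factor $X'$, then $K_{X'}.R'=K_X.R'-\psi_*.R'$. By induction, $\psi_*.R'$ must be negative. Therefore:
\begin{itemize}
\item[($\dagger$)] no curve in $R$ lies in a nodal divisor, or in a divisor $E_{ij}$ with $\psi_i.R\geq0$.
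\end{itemize}

\emph{Step 1: $\psi_i.R>0$ for all $i$.}
Take a rational curve in $R$. By ($\dagger$), the induced family over its normalization $\P^1$ has smooth general fiber. Let $\mathcal S$ be the minimal resolution of the total space. It is a rational surface with sections $\sigma_1,\dots,\sigma_n$, and Riemann--Roch gives $h^0(\mathcal O(\sigma_i))\geq\sigma_i^2+2$.

Replacing the $i$-th marking by a variable point of the fiber defines a rational map $\mu\colon\mathcal S\dashrightarrow X$. Stability is an open condition, so $\mu$ is a morphism near $\sigma_i$, and it maps $\sigma_i$ onto our curve. Resolve $\mu$ by blow-ups away from $\sigma_i$. If $Z$ is a component of a fiber and $\sigma_i-Z$ is linearly equivalent to an effective divisor, then $\mu_*Z\in R$ by extremality.

In both cases below, $\mu(Z)$ is the image of a component of a fiber of the map $\M_{0,n}\to\M_{0,n-1}$ forgetting $i$. Such a component is a general fiber of some $\M_{0,k+1}\to\M_{0,k}$ with fixed tails attached, so it degenerates to a sum of F-curves. It is thus enough, for a contradiction, to find such a $Z$ on which $\mu$ is nonconstant.

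Suppose that $\psi_i.R<0$, that is, $\sigma_i^2>0$. Let $Z$ be a general fiber. Since $h^0(\mathcal O_Z(\sigma_i))=2$, the class $\sigma_i-Z$ is effective. The markings other than $i$ occupy at least three points of $Z$, as otherwise our family would be constant. So $\mu$ is nonconstant on $Z$, a contradiction.

Hence $\psi_i.R\geq0$ for all $i$. By ($\dagger$), every curve in $R$ meets $M_{0,n}$, and by \eqref{E:K} we have $D_{\nod}.R>0$. Suppose now that $\sigma_i^2=0$. The stable family has a singular fiber, and this fiber has an end component $Z$ that does not carry $i$. Since $h^0(\mathcal O_Z(\sigma_i))=1$, the class $\sigma_i-Z$ is effective.

The component $Z$ has at least three special points, so it survives in the stable $(n-1)$-pointed limit obtained by forgetting $i$. The curve $\mu(Z)$ is traced out by moving $i$ along this component. Let $J$ be the set of markings on $Z$; both $J$ and $J^c$ are heavy. The special points of the component, with $i$ added, partition $[n]$ into subsets of $J$ and the two sets $\{i\}$ and $J^c\setminus\{i\}$. The complement of each part contains $J$ or $J^c$, so reduction does not contract the component. Again $\mu$ is nonconstant on $Z$, a contradiction.

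\emph{Step 2: a ruled surface.}
Take a rational curve of least degree in $R$. At this curve, $\Hom(\P^1,X)$ has dimension at least $1+\dim X\geq4$, so the curve moves. It cannot break, by extremality and minimality. We obtain a $\P^1$-bundle $\Sigma$ over a smooth projective curve, and a morphism $\varphi\colon\Sigma\to X$ with two-dimensional image that sends the fibers to curves in $R$ \cite[II.1--II.2]{Kollar}.

The divisor $\varphi^*D_{\nod}$ is nonzero and contains no fiber. After a finite base change, we may assume that its components are sections. Each component $G$ has $G^2\leq0$, because nodal divisors have anti-nef normal bundle.

We claim that there is only one component. Any two sections of $\Sigma$ satisfy $2G.G'=G^2+G'^2$. So if there were several components, they would be pairwise disjoint and have square zero. Then every nodal divisor would have degree zero on a component $G$. Now $G$ maps to a nodal divisor $X_1\times X_2$. The two classes $\psi_*$ are nef and their sum has degree zero on $G$, so each has degree zero. So do the nodal divisors of $X_1$ and $X_2$, which are restrictions of nodal divisors of $X$. These classes span the rational Picard groups of $X_1$ and $X_2$, so $\varphi(G)$ is a point. The Hodge index theorem gives $G^2<0$, a contradiction.

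Thus the family of curves over a fiber of $\Sigma$ has exactly one singular member. An end component of this member carries two markings $i,j$, and no node separates them. So the right side of \eqref{E:psi} has degree zero on $R$. By Step 1, and since curves in $R$ meet $M_{0,n}$, the left side has positive degree. This is the desired contradiction.
\end{proof}

\subsection{Induction over the boundary}
For a function $f$ on the nonempty proper subsets of $[n]$ with $f(I)=f(I^c)$, put
\[
L_f=\sum_if(\{i\})\psi_i-\sum_{I\text{ a split}}f(I)\Delta_I
\]
on $\M_{0,n}$. Under a map attaching fixed tails, $L_f$ pulls back to $L_{f'}$, where $f'$ is the restriction of $f$ to unions of the merged sets; compare \cite{Fed2}. In particular, its degree on the F-curve with parts $A_1,\dots,A_4$ is $\sum_{j=1}^4f(A_j)-\sum_{j=2}^4f(A_1\cup A_j)$.

\begin{proposition}\label{P:induction}
Let $L$ be a $\Q$-divisor on $X$ with $\rho^*L=L_f$, where
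\begin{enumerate}
\item[(a)] $f\geq1$;
\item[(b)] $f(I)<2$ if $I$ and $I^c$ are heavy;
\item[(c)] $f(J)+f(J')>f(J\cup J')$ if $J,J'$ are disjoint, nonempty and have light union.
\end{enumerate}
Let $R$ be an extremal ray with $L.R\leq0$ and $(f(\{i\})-1)\,\psi_i.R\geq0$ for all $i$. Then $R$ is an F-ray.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=4$ being trivial. Suppose that $D.R<0$ for some boundary divisor $D$. Then $R$ lies in the image of $\NE(D)$, so it comes from an extremal ray $R'$ of a factor $X'$. The restriction of $L$ to $X'$ corresponds to the restricted function $f'$, which again satisfies (a), (b) and (c). At the new marking we have $f'(\{*\})\geq1$ and $\psi_*.R'=-D.R'>0$. So the induction hypothesis applies to $R'$.

Otherwise all boundary divisors are non-negative on $R$. At least one is positive, since they span $\Pic(X)_\Q$. From $L=\rho_*L_f$ and \eqref{E:K} we get
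\begin{multline*}
L-K_X=\sum_i\bigl(f(\{i\})-1\bigr)\psi_i+\sum_I\bigl(2-f(I)\bigr)D_I\\
+\sum_{i<j}\bigl(f(\{i\})+f(\{j\})-f(\{i,j\})\bigr)E_{ij}.
\end{multline*}
The right side is positive on $R$. So $K_X.R<0$, and Proposition \ref{P:rays} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Hassett}]
Put $L=K_X+\rho_*B$. The morphism $\rho$ is the log canonical model exactly when $K+B-\rho^*L$ is effective and $L$ is ample.

For a light split $I$, the divisor $\Delta_I$ is generically the blow-up of a smooth locus of codimension $|I|-1$ in $X$. Along this locus $\rho_*B$ has multiplicity $\sum_{\{i,j\}\subset I}a_{\{i,j\}}$. With $f$ as in \eqref{E:f}, it follows that
\[
\rho^*L=K+\sum_I\bigl(2-f(I)\bigr)\Delta_I=L_f.
\]
So (i) says that $K+B-\rho^*L$ is effective, and (ii) says that $L$ is positive on the image of every F-curve that is not contracted. Both conditions are therefore necessary.

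Conversely, assume (i) and (ii). Condition (a) of Proposition \ref{P:induction} follows from (i) and $a_I\leq1$. Conditions (b) and (c) follow from $a_I>0$. Moreover $f(\{i\})=1$ for all $i$. So every extremal ray with $L.R\leq0$ is an F-ray, and by (ii) there is no such ray. By Kleiman's criterion, $L$ is ample.
\end{proof}

\end{document}
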